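\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Biext}{\mathrm{Biext}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uRHom}{\underline{\mathrm{RHom}}}
\newcommand{\uExt}{\underline{\mathrm{Ext}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Res}{\mathrm{R}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sh}{\mathrm{Sh}}
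\newcommand{\Shtr}{\mathrm{Sh}^{tr}}
\newcommand{\DM}{\mathrm{DM}^{\mathrm{eff}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\otr}{\otimes_{tr}}
\newcommand{\oL}{\otimes^{\mathbb{L}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Biextensions and integral motives]
{Biextensions of 1-motives and Voevodsky's motives with integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a regular scheme. We prove that biextensions of 1-motives over $S$ are exactly the bilinear morphisms between 1-motives in Voevodsky's category $\DM(S,\ZZ)$. No prime is inverted, not even the residue characteristics. We also determine the $n$-linear morphisms for every $n$.
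\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $S$ be a connected, separated, regular noetherian scheme of finite dimension, for instance the spectrum of an arbitrary field or of a Dedekind ring. Let $\DM(S,\ZZ)$ be Voevodsky's category of effective motivic complexes over $S$ for the Nisnevich topology. To a 1-motive $M=[X\to G]$ over $S$ we attach an explicit three-term complex $\cO(M)$ of sheaves with transfers, together with a morphism $M\to\cO(M)$. This morphism is a quasi-isomorphism for the \'etale topology, and also for the Nisnevich topology if the torus of $M$ is split. Our first result is the following.

\begin{thm}\label{mainthm}
The assignment $M\mapsto\cO(M)$ is a fully faithful functor from 1-motives over $S$ to $\DM(S,\ZZ)$. For any 1-motives $M_1,M_2,M_3$ over $S$,
\[ \Biext^1(M_1,M_2;M_3)\cong \Hom_{\DM(S,\ZZ)}\big(\cO(M_1)\otr\cO(M_2),\cO(M_3)\big). \]
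\end{thm}

In~\cite{BM} Theorem 0.1, Bertolin and Mazza obtain this isomorphism after tensoring with $\QQ$, when $S$ is the spectrum of a perfect field. In that setting $\cO$ is Orgogozo's functor~\cite{O}. Integrally, the passage from $M_3$ to $\cO(M_3)$ cannot be avoided, already over $\RR$ (Remark~\ref{real}).

Theorem~\ref{mainthm} is the case $n\le2$ of a statement about $n$ factors. In Section~\ref{sec:mult} we define geometrically a group $\Mult(M_1,\dots,M_n;M)$. Its elements are families of biextensions of semi-abelian schemes, one for each pair of indices, with trivializations of certain alternating sums of their pull-backs. It equals $\Hom(M_1,M)$ for $n=1$ and $\Biext^1(M_1,M_2;M)$ for $n=2$.

\begin{thm}\label{multthm}
Let $M$ and $M_1,\dots,M_n$ be 1-motives over $S$, with $n\geq 1$. Then
\begin{align*}
\Hom_{\DM(S,\ZZ)}&\big(\cO(M_1)\otr\cdots\otr\cO(M_n),\cO(M)\big)\\
&\cong\Hom_{\DM(S,\ZZ)}\big(M_1\otr\cdots\otr M_n,\cO(M)\big)\\
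&\cong\Mult(M_1,\dots,M_n;M),
\end{align*}
the first isomorphism being induced by the morphisms $M_i\to\cO(M_i)$. The corresponding groups of morphisms to $\cO(M)[q]$ vanish for $q<0$.
\end{thm}

For $n\geq3$ this corrects the formula of~\cite{BM} Theorem 3.1, even with rational coefficients over $\CC$ (Remark~\ref{counter}).

The closest results that we know concern \'etale motives. Over a perfect field of exponential characteristic $p$, Barbieri-Viale and Kahn~\cite{BK} embed the derived category of 1-motives after inverting $p$, compatibly with Cartier duality. This accounts for biextensions by $\Gm$ with $\ZZ[1/p]$-coefficients. Over a regular excellent base, Pepin Lehalleur~\cite{PL} proves full faithfulness on 1-motives with rational coefficients. Ruimy~\cite{Ru} proves it over regular $\QQ$-schemes and over Dedekind schemes, inverting only the positive residue characteristics. These last two results are about linear morphisms. \'Etale motives in characteristic $p$ are $\ZZ[1/p]$-linear, so the $p$-part of our theorems has no counterpart there. This is why we use the Nisnevich topology. We do not claim that $\cO(M)$ is a geometrical motive integrally.

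A morphism out of $n$ factors involves, a priori, $\Ext$ groups of sheaves with transfers up to degree $n$. The main step is a vanishing theorem for such groups in all degrees (Theorem~\ref{vanishing}). Its simplest case is $\RHom(G,\ZZ)=0$ for $G$ semi-abelian. Over a field of characteristic $0$ this case is due to Molokov and Vologodsky~\cite{MV}, who use symmetric powers, resolution of singularities and Berkovich spaces. We resolve finite correspondences by finite flat schemes instead, so that symmetric powers are replaced by Weil restrictions, which are smooth. Hilbert schemes play a similar role, for a different problem, in~\cite{BE}. We then prove a theorem of the cube for these Weil restrictions which holds over imperfect fields.

%------------------------------------------------------
\section*{Notation}

Let $\Sm(S)$ be the category of smooth separated $S$-schemes of finite type. We write $\Sh(S)$ and $\Shtr(S)$ for the categories of \textbf{Nisnevich sheaves} and of \textbf{Nisnevich sheaves with transfers} on $\Sm(S)$. The objects represented by $W$ are $\ZZ(W)$ and $\ZZ_{tr}(W)$.

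For $Y$ separated of finite type over a regular scheme $V$, let $c(Y/V)$ be the free abelian group on the integral closed subschemes of $Y$ which are finite and surjective over a component of $V$. These groups have push-forwards in $Y$ and base change maps in $V$, which commute with each other. By definition $\ZZ_{tr}(W)(V)=c(V\times_SW/V)$. For this and for the following facts see~\cite{CD} \S\S8--11.
\begin{itemize}
\item The $\ZZ_{tr}(V)$ are compact generators of the derived category $\cD(\Shtr(S))$, and $\Hom(\ZZ_{tr}(V),F[q])=H^q_{\Nis}(V,F)$. Forgetting transfers is exact, conservative and commutes with sums.
\item The derived tensor product $\otr$ satisfies $\ZZ_{tr}(V)\otr\ZZ_{tr}(W)=\ZZ_{tr}(V\times_SW)$ and has a right adjoint $\uRHom$. The complex $\RHom(\ZZ_{tr}(V)\otr E,F)$ is $\RHom(E|_V,F|_V)$, computed over the base $V$. The functor adding transfers is monoidal.
\item \'Etale sheafification $\alpha^*$ preserves transfers and is monoidal. Its derived right adjoint $R\alpha_*$ commutes with forgetting transfers.
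\item The \textbf{category $\DM(S,\ZZ)$} is the $\Aa^1$-localization of $\cD(\Shtr(S))$. The localization functor is monoidal. It does not change the groups of morphisms to a complex which is \textbf{$\Aa^1$-local}, i.e. whose Nisnevich hypercohomology is homotopy invariant.
\end{itemize}
An undecorated $\RHom$ is taken in $\cD(\Shtr(S))$. The symbol $\RHom_{\et}$ refers to \'etale sheaves \emph{without} transfers on $\Sm(S)$.

Group schemes are commutative. A \textbf{lattice} is a group scheme which is \'etale locally isomorphic to some $\ZZ^r$. A \textbf{semi-abelian scheme} is an extension of an abelian scheme by a torus. Since $S$ is normal, lattices and tori are split by finite \'etale Galois coverings, abelian schemes are projective (\cite{Ra} XI 1.4), and every separated group scheme represents a sheaf with transfers (\cite{K} Theorem 0.1). Torsors under smooth groups are \'etale locally trivial. Hence extensions and biextensions of the above groups are the same in the fppf topos and on the \'etale site of $\Sm(S)$.

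Let $G$ be semi-abelian, let $U\in\Sm(S)$ and let $Z\to U$ be finite locally free. We denote by $\Res_{Z/U}G$ the \textbf{Weil restriction} of $G\times_SZ$ to $U$. It is a smooth separated $U$-group scheme of finite type (\cite{BLR} 7.6). Each geometric fibre is an extension of a power of a fibre of $G$ by a successive extension of vector groups, so it is connected.

%------------------------------------------------------
\section{Integral 1-motives in Voevodsky's category}

A \textbf{1-motive} over $S$ is a complex $M=[X\stackrel{u}{\to}G]$ in degrees $0$ and $1$, where $X$ is a lattice and $G$ is an extension of an abelian scheme $A$ by a torus $T$.

We first show that morphisms to such group schemes respect transfers automatically. For related comparisons with $\ZZ[1/p]$-coefficients over a perfect field, see~\cite{BK} \S3. Call an \'etale sheaf $F$ \textbf{generically injective} if $F(V)\to F(V')$ is injective for every dense open $V'\subset V$. The same then holds for every \'etale $V'\to V$ with dense image. Separated group schemes are generically injective.

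\begin{lem}\label{auto}
Let $E,F\in\Shtr(S)$, and assume that $F$ is a generically injective \'etale sheaf. Then every morphism $\varphi:E\to F$ in $\Sh(S)$ commutes with transfers. In particular $\Ext^1_{\Shtr(S)}(E,F)\to\Ext^1_{\Sh(S)}(E,F)$ is injective.
\end{lem}

\begin{proof}
Fix $s\in E(W)$. The formula $\varepsilon(\beta)=\varphi(\beta^*s)-\beta^*\varphi(s)$ defines a morphism $\varepsilon:\ZZ_{tr}(W)\to F$ in $\Sh(S)$ which kills graphs. A correspondence from $V$ to $W$ whose components are generically \'etale over $V$ becomes a sum of graphs over some \'etale $V'\to V$ with dense image. So it is killed by $\varepsilon$.

Now let $\beta$ be any prime correspondence from a connected $V$, with function field $k$. We are free to shrink $V$. The generic point of $\beta$ is a closed point $z$ of $W_k$. Let $W'$ be a connected affine neighbourhood of $z$, of dimension $d$. If $d=0$, then $z$ is \'etale over $k$ and we are done. Otherwise pick a second closed point $z'\in W'$. By the Chinese remainder theorem there are functions $f_1,\dots,f_d$ on $W'$ which generate the maximal ideal at $z$ and whose differentials form a basis at $z'$. After shrinking $W'$ around $z$, the map $f:W'\to\Aa^d_k$ is quasi-finite, flat and generically \'etale, and $f^{-1}(0)=z$ as schemes.

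By~\cite{EGA} 18.12.1 there is an \'etale neighbourhood $(C,t)$ of $0$, with $t$ rational, and an open subscheme $D\subset W'\times_{\Aa^d}C$ which is finite over $C$ and has fibre $z$ over $t$. It is closed in $C\times_kW_k$, and it is flat and generically \'etale over $C$. Spread out $C$, $t$ and $D$ over a dense open subset of $V$. Then $\beta=t^*[D]$, so $\varepsilon(\beta)=t^*\varepsilon([D])=0$.

For the last assertion, apply the first one to a retraction of an extension onto $F$.
\end{proof}

Choose an exact sequence of tori $0\to T\to P\to Q\to0$ in which $P$ is \textbf{quasi-trivial}, i.e. the Weil restriction of $\Gm$ from a finite \'etale $S$-scheme. To obtain one, write the character group of $T$ as a quotient of a permutation module. Let $G'$ be the push-out of $G$ along $T\to P$. It is an extension of $A$ by $P$, and $G'/G=Q$. We put
\[ T^\natural=[P\to Q],\qquad G^\natural=[G'\to Q],\qquad \cO(M)=[X\to G'\to Q], \]
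each complex starting in degree $0$. If $T$ is quasi-trivial we may take $Q=0$, and then $\cO(M)=M$. Independence of the choice will follow from Theorem~\ref{multthm}, which we prove for arbitrary choices.

The morphisms $G\to G^\natural$ and $M\to\cO(M)$ are \'etale quasi-isomorphisms. By Hilbert's Theorem 90 we have $R^1\alpha_*P=0$. It follows that
\begin{equation}\label{exact}
0\to T^\natural\to G^\natural\to A\to0
\end{equation}
is an exact sequence of complexes of \emph{Nisnevich} sheaves with transfers, and that
\begin{equation}\label{trunc}
T^\natural\cong\tau_{\le1}R\alpha_*T .
\end{equation}

The next lemma is well known.

\begin{lem}\label{coh}
Let $V\in\Sm(S)$. Then $H^q_{\Nis}(V,F)=0$ for $q>0$ if $F$ is a lattice or an abelian scheme, and for $q>1$ if $F$ is a torus.
\end{lem}

\begin{proof}
Assume $V$ connected, and let $j$ be the inclusion of its generic point. On the small Nisnevich site of $V$, direct images of sheaves from points are acyclic. For a lattice or an abelian scheme we have $F=j_*j^*F$, because rational sections over a regular scheme extend (\cite{BLR} 8.4, Corollary 6, for abelian schemes).

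For a torus $F$ with cocharacter lattice $\Lambda$, it suffices to see that
\[ 0\to F\to j_*j^*F\to\bigoplus_{x\in V^{(1)}}i_{x*}\Lambda\to0 \]
is exact. Let $R$ be a henselian local ring of an \'etale $V$-scheme. Let $R'$ be a local Galois covering of $R$ splitting $F$, with group $\Gamma$ and fraction field $k'$. The sequence $0\to R'^\times\to k'^\times\to\mathrm{Div}(R')\to0$ is exact. It splits $\Gamma$-equivariantly, since $\mathrm{Div}(R')$ is a permutation module and $H^1(\Delta,R'^\times)=0$ for all subgroups $\Delta\subset\Gamma$. Tensoring with $\Lambda$ and taking invariants gives exactness on the stalk at $R$.
\end{proof}

Let $H_1,\dots,H_r$ be smooth group schemes over $U\in\Sm(S)$, and let $H$ be their product over $U$. Let $e_i:H\to H$ set the $i$-th coordinate equal to zero. The \textbf{reduced cohomology} $\widetilde H^q(H,F)$ is the image of the projector $\prod_i(1-e_i^*)$ on $H^q(H,F)$.

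Suppose that $F$ is a torus, split by a finite \'etale Galois covering $U'\to U$. We use Lemma~\ref{coh}, the inclusion $H^1_{\Nis}\subset H^1_{\et}$, and the reduced part of the Hochschild--Serre spectral sequence. They give the implication
\begin{equation}\label{descent}
\widetilde H^0(H_{U'},\Gm)=\widetilde H^1(H_{U'},\Gm)=0\quad\Longrightarrow\quad\widetilde H^*_{\Nis}(H,F)=0 .
\end{equation}
For $H=\Ga$ this shows that tori are $\Aa^1$-local. Lattices and abelian schemes are homotopy invariant, so they are $\Aa^1$-local by Lemma~\ref{coh}. By~(\ref{exact}), \emph{the complex $\cO(M)$ is $\Aa^1$-local}.

Forgetting transfers and sheafifying gives natural \textbf{comparison maps}
\[ \rho:\RHom(E_1\otr\cdots\otr E_m,F)\longrightarrow\RHom_{\et}(E_1\oL\cdots\oL E_m,F). \]
Call a morphism of complexes \textbf{good} if its cone has cohomology only in degrees $\ge1$. Equivalently, it is bijective on $H^q$ for $q\le0$ and injective on $H^1$. Good morphisms are stable under composition, extensions and $R\Gamma$.

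\begin{prop}\label{compare}
Let $E_1,\dots,E_m\in\Shtr(S)$. Let $F$ be a lattice or a complex of the form $G^\natural$, for example an abelian scheme. Then $\rho$ is good. So is its local version
\[ \uRHom(E_1\otr\cdots\otr E_m,F)\longrightarrow R\alpha_*\uRHom_{\et}(E_1\oL\cdots\oL E_m,F). \]
\end{prop}

\begin{proof}
Consider pairs $(F,F')$ of the following kind. The complex $F$ has transfers, $F'$ is a complex of \'etale sheaves, and both have cohomology in degrees $\geq0$. The sheaf $\cH^0F'$ is generically injective, and we are given a good morphism $F\to R\alpha_*F'$ in $\cD(\Sh(S))$. The complex $F$ of the statement forms such a pair with $\alpha^*F$. Indeed, for $G^\natural$ this follows from the exact sequence $0\to G\to G'\to Q\to R^1\alpha_*G$.

By adjunction and induction on $m$, it is enough to show that, for $E\in\Shtr(S)$, the pair $(\uRHom(E,F),\uRHom_{\et}(E,F'))$ is again of this kind. We compute over a base $V\in\Sm(S)$. In degree $0$ the comparison is bijective by Lemma~\ref{auto}. In degree $1$ we map the exact sequence
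\[ 0\to\Ext^1_V(E,\cH^0F)\to\Hom_V(E,F[1])\to\Hom_V(E,\cH^1F) \]
to the same sequence for $R\alpha_*F'$ in $\Sh(V)$. The left map is injective by Lemma~\ref{auto}. The right one is injective since $\cH^1F\subset R^1\alpha_*F'$. So the middle one is injective. Finally $\uHom(E,\cH^0F')$ is generically injective, because a dense open subset of $V$ has dense preimage in every smooth $V$-scheme.
\end{proof}

%------------------------------------------------------
\section{Tensor products of semi-abelian schemes}

This section is devoted to the following result.

\begin{thm}\label{vanishing}
Let $G_1,\dots,G_r$ be semi-abelian schemes over $S$ and let $E$ be any complex of sheaves with transfers. Then
\[ \RHom(E\otr G_1\otr\cdots\otr G_r,F)=0 \]
in each of the following cases:
\begin{enumerate}
\item $F$ is a lattice and $r\ge1$;
\item $F$ is an abelian scheme, and either $r\ge2$, or $r=1$ and $G_1$ is a torus;
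\item $F$ is a torus, and either $r\ge3$, or $r=2$ and $G_1$ is a torus.
\end{enumerate}
\end{thm}

For a smooth group scheme $H\to U$, let $\widetilde\ZZ(H)$ and $\widetilde\ZZ_{tr}(H)$ be the kernels of the split surjections $\ZZ(H)\to\ZZ(U)$ and $\ZZ_{tr}(H)\to\ZZ_{tr}(U)$. A triangulated subcategory is \textbf{localizing} if it is closed under direct sums. It then contains every bounded above complex whose terms it contains.

\begin{prop}\label{generation}
Let $G$ be a semi-abelian scheme over $S$. Then $G$ belongs to the localizing subcategory $\cK^{tr}$ of $\cD(\Shtr(S))$ generated by the sheaves $\widetilde\ZZ_{tr}(\Res_{Z/U}G)$, for $U\in\Sm(S)$ and $Z\to U$ finite locally free.
\end{prop}

\begin{proof}
Let $\cK\subset\cD(\Sh(S))$ be the localizing subcategory generated by the sheaves $\widetilde\ZZ(\Res_{Z/U}G)$.

\smallskip
\emph{Step 1: $G$ lies in $\cK$.} Every abelian group $N$ has a functorial left resolution whose terms are direct sums of groups $\ZZ[N^s]$. This goes back to Mac Lane, Breen and Deligne. As we allow infinite sums, the argument is short. Resolve the functor $N\mapsto N$ on finitely generated free groups by sums of the projective functors $N\mapsto\ZZ[\Hom(\ZZ^s,N)]$. The differentials are combinations of integer matrices, so the complex is defined for every $N$. It is exact for free $N$ by a filtered colimit, and for every $N$ by taking a free simplicial resolution.

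Apply this to $G$, remove the acyclic direct summand given by $N=0$, and sheafify. We obtain a resolution of $G$ by sums of sheaves $\widetilde\ZZ(G^s)$. Each $G^s$ is the Weil restriction of $G$ from $s$ copies of $S$.

\smallskip
\emph{Step 2: a resolution of $\ZZ_{tr}(W)$, for $W\in\Sm(S)$.} Let $\cI(V,W)$ be the category of finite free $V$-schemes $Y$ equipped with an $S$-morphism $Y\to W$. Its arrows are the $V$-morphisms over $W$. By a finite free scheme we mean the spectrum of an algebra structure on a standard free module, so that $\cI(V,W)$ is small and strictly functorial in $V$. Put
\[ B_m(W)(V)=\bigoplus_{Y_0\to\cdots\to Y_m\ \mathrm{in}\ \cI(V,W)}c(Y_0/V). \]
With the usual differential, $B_\bullet(W)(V)$ computes the derived colimit of the functor $Y\mapsto c(Y/V)$ on $\cI(V,W)$. Base change of cycles makes $B_\bullet(W)$ a complex of presheaves. Push-forward gives an augmentation $B_\bullet(W)\to\ZZ_{tr}(W)$, natural in $W$. We claim that it is a Nisnevich local quasi-isomorphism.

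All the data are of finite presentation, so we may take for $V$ the henselization of a smooth $S$-scheme at a point. We show that every closed subscheme $D\subset W_V$ which is finite over $V$ lies in a closed subscheme which is finite and free over $V$.

Let $x$ be a closed point of $D$, and let $R$ be the local ring of $W_V$ at $x$. The local ring of the closed fibre at $x$ is regular, and the ideal of $D$ generates in it an ideal of finite colength. So the ideal of $D$ in $R$ contains elements $f_1,\dots,f_d$ which reduce to a system of parameters, hence to a regular sequence. The ring $R/(f_1,\dots,f_d)$ is flat over $V$ by the local criterion of flatness. It is finite over $V$ because $V$ is henselian (\cite{EGA} 18.5.11). Its spectrum is therefore a closed subscheme of $W_V$. For distinct $x$ these subschemes are disjoint, and their union contains $D$.

Thus any finite diagram in $\cI(V,W)$ maps to an object which is a closed subscheme of $W_V$, and arrows to such an object are unique. Hence $\cI(V,W)$ is filtered and these objects are cofinal. The higher derived colimits vanish. The colimit is the union of the groups $c(Y/V)$ for $Y\subset W_V$ finite free, which is all of $c(W_V/V)$. This proves the claim.

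\smallskip
\emph{Step 3: forgetting transfers sends $\cK^{tr}$ into $\cK$.} Let $H=\Res_{Z/U}G$. By Step 2, it suffices to show that the sheafified kernel of the split surjection $B_m(H)\to B_m(U)$ lies in $\cK$ for every $m$.

Let $\cE$ be the category of pairs $(V,\xi)$, where $V\in\Sm(S)$ and $\xi=(Y_0\to\cdots\to Y_m)$ is a chain in $\cI(V,U)$. An arrow $(V',\xi')\to(V,\xi)$ is a morphism $g:V'\to V$ with $g^*\xi=\xi'$. Lifting $\xi$ to $\cI(V,H)$ means lifting $Y_m\to U$ to $H$. So the lifts are the sections of the $V$-group scheme
\[ H_\xi=\Res_{(Y_m\times_UZ)/V}\,G . \]
For an abelian presheaf $N$ on $\cE$, define a presheaf on $\Sm(S)$ by
\[ \Theta(N)(V)=\bigoplus_\xi N(V,\xi)\otimes\ker\big(\ZZ[H_\xi(V)]\to\ZZ\big). \]
The functor $\Theta$ is exact and commutes with sums. If $N$ is the free abelian presheaf represented by $(V,\xi)$, the sheafification of $\Theta(N)$ is $\widetilde\ZZ(H_\xi)$, a generator of $\cK$. Any $N$ has a left resolution by sums of such presheaves, so the sheafification of $\Theta(N)$ always lies in $\cK$. For $N(V,\xi)=c(Y_0/V)$, the presheaf $\Theta(N)$ is the kernel of $B_m(H)\to B_m(U)$.

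\smallskip
\emph{Step 4.} Since $\cK^{tr}$ is generated by a set of compact objects, there is a distinguished triangle $K\to G\to C\to K[1]$ with $K\in\cK^{tr}$ and $C$ right orthogonal to $\cK^{tr}$. This orthogonality says that $C$ has no reduced hypercohomology on any $\Res_{Z/U}G$. Hence, after forgetting transfers, $C$ is right orthogonal to $\cK$. It also lies in $\cK$ by Steps 1 and 3. Therefore $C=0$.
\end{proof}

The groups $\Res_{Z/U}G$ need not be proper, and the function field of $U$ is in general imperfect. We therefore need the following version of the theorem of the cube.

\begin{prop}\label{cube}
Let $U\in\Sm(S)$, let $H_i=\Res_{Z_i/U}G_i$ for $i=1,\dots,r$, and let $H$ be their product over $U$.
\begin{enumerate}
\item If $r\ge2$ and $F$ is $\Gm$ or an abelian scheme, then $\widetilde H^0(H,F)=0$.
\item If $r=3$, then $\widetilde H^1(H,\Gm)=0$.
\end{enumerate}
\end{prop}

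\begin{proof}
Assume $U$ connected, with function field $k$. Assertion (1) can be checked on the geometric generic fibre. There, a morphism from a smooth connected group to $\Gm$ or to an abelian variety which preserves the origin is a homomorphism, by the classical theorems of Rosenlicht and Weil. A homomorphism which vanishes on every factor is zero.

We prove (2). The fibres of $H\to U$ are geometrically integral, so the kernel of $\Pic(H)\to\Pic(H_k)$ comes from $\Pic(U)$ and has no reduced part. We may thus work over $k$. By (1) and the Hochschild--Serre spectral sequence, we may take $k$ separably closed.

For $W\in\Sm(k)$, let $\Phi(W)$ be the image of $(1-e_2^*)(1-e_3^*)$ on $\Pic(W\times H_2\times H_3)$. The corresponding summand of $R\Gamma_{\et}(W\times H_2\times H_3,\Gm)$ satisfies \'etale descent in $W$, and it has no $H^0$ by (1). Hence $\Phi$ is an \'etale sheaf.

Call an abelian \'etale sheaf $E$ on $\Sm(k)$ \emph{negligible} if, for every $W$, every morphism of sheaves of sets $E\times W\to\Phi$ factors through $W$. It suffices to show that $H_1$ is negligible. Quotients of negligible sheaves are negligible. So is an extension $E$ of a negligible $E''$ by a negligible $E'$: a morphism $E\times W\to\Phi$ is invariant under translation by $E'$, so it descends to $E''\times W$.

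A group which is open in an affine space is negligible, by homotopy invariance of $\Pic$ on regular schemes. This applies to the Weil restrictions of $\Gm$ and $\Ga$. An abelian variety $B$ is negligible too. Indeed, an element of $\Phi(B\times W)$ defines a morphism $W\times H_2\times H_3\to\Pic_{B/k}$ which vanishes when the coordinate in $H_2$ or in $H_3$ is zero. It lands in $\Pic^0_{B/k}$ by connectedness, and so it is zero by (1). Since the torus of $G_1$ is split over $k$, we conclude that $G_1$ is negligible.

We may assume that $Z=Z_1$ is connected, hence geometrically connected. Then $G_1$ is a subgroup of $H_1$, and $H_1/G_1$ is smooth, connected and unipotent. It remains to show that this quotient is negligible. In characteristic $0$ it is a vector group. In characteristic $p$ it is killed by a power $q$ of $p$, so it is a quotient of the \'etale sheaf $H_1/qH_1$.

For a $k$-group scheme $N$, let $h^i(N)$ be the \'etale sheaf associated with $W\mapsto H^i_{\mathrm{fppf}}(W\times Z,N)$. If $N$ is smooth, then $h^i(N)=0$ for $i>0$. This is because a finite algebra over a strictly henselian ring is a product of strictly henselian rings. In particular
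\[ H_1/qH_1\cong h^1(G_1[q]). \]
As $k$ is separably closed, $G_1[q]$ has a composition series with quotients among $\mu_p$, $\alpha_p$ and $\ZZ/p$. Each of these three groups $N$ is the kernel of an isogeny from $\Gm$ or $\Ga$ to itself. Hence $h^2(N)=0$, and $h^1(N)$ is a quotient of the Weil restriction of $\Gm$ or $\Ga$, so it is negligible. By the long exact sequences, $h^1(G_1[q])$ is a successive extension of quotients of negligible sheaves. It is therefore negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Absorbing factors into $E$, we may assume that $r$ is minimal in each case. In each variable, the objects for which the vanishing holds form a localizing subcategory. So we may take $E=\ZZ_{tr}(W)$ and, by Proposition~\ref{generation}, replace $G_i$ by $\widetilde\ZZ_{tr}(\Res_{Z_i/U_i}G_i)$. Put $U=W\times_SU_1\times_S\cdots\times_SU_r$. Let $H_i$ be the pull-back of $\Res_{Z_i/U_i}G_i$ to $U$, and let $H$ be the product of the $H_i$ over $U$. We have to show that $\widetilde H^*_{\Nis}(H,F)=0$.

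In cases (1) and (2), only $\widetilde H^0$ matters, by Lemma~\ref{coh}. In case (1) it vanishes because $H_1$ has geometrically connected fibres. In case (2) with $r=2$ it vanishes by Proposition~\ref{cube}. If $r=1$ and $G_1$ is a torus, the geometric fibres of $H_1$ are connected smooth affine groups, and their morphisms to abelian varieties are constant.

In case (3) we apply~(\ref{descent}), with a covering $U'$ which splits all the tori involved. Proposition~\ref{cube} gives what is needed, except for $\widetilde H^1$ when $r=2$ and $G_1$ is a torus. In that case $H_1$ is open in a vector bundle over $U'$. So, over $U'$, the map $\Pic(H_2)\to\Pic(H_1\times H_2)$ is onto, and $1-e_1^*$ kills its target.
\end{proof}

%------------------------------------------------------
\section{Bilinear morphisms between semi-abelian schemes}

Fix 1-motives $M=[X\stackrel{u}{\to}G]$ and $M_i=[X_i\stackrel{u_i}{\to}G_i]$ for $i=1,\dots,n$. Their tori are $T,T_i$ and their abelian quotients are $A,A_i$. For $I\subset\{1,\dots,n\}$, let $X^I$ be the lattice $\bigotimes_{i\notin I}X_i$. Let $X^I_{tr}$ be the product of the same factors for $\otr$, which is a complex in degrees $\le0$. Put
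\[ L_I=X^I_{tr}\otr\bigotimes_{i\in I}G_i^\natural,\qquad L'_I=X^I_{tr}\otr\bigotimes_{i\in I}G_i,\qquad L_I^{\et}=X^I\oL\bigotimes_{i\in I}G_i . \]
The first two products are formed with $\otr$, and the last one with $\oL$ in \'etale sheaves. The comparison map for $L_I$ factors through the one for $L'_I$. We write $G^I=\uHom(X^I,G)$ and $T^I=\uHom(X^I,T)$. Thus $G^I$ is a semi-abelian scheme with torus $T^I$.

We use two known results on biextensions. The first is Grothendieck's homological interpretation (\cite{SGA7} Expos\'e VII \S3, in particular 3.6.5). For abelian sheaves $E_1,E_2,F$ on a site, the Picard category of biextensions of $(E_1,E_2)$ by $F$ is naturally equivalent to the one attached to the two-term complex $\tau_{\le1}\RHom(E_1\oL E_2,F)$. The objects of the latter are the 1-cocycles, and its arrows are given by 0-cochains. The same holds for extensions and for torsors.

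The second is the main theorem of Bertolin~\cite{B2}. For three semi-abelian schemes over any base, the category of biextensions of the first two by the third is equivalent, by pull-back and push-out, to the category of biextensions of their abelian quotients by the torus of the third.

For $I=\{i,j\}$ these two results show that
\begin{equation}\label{bertolin}
\RHom_{\et}(X^I\oL A_i\oL A_j,T)\longrightarrow\RHom_{\et}(L_I^{\et},G)
\end{equation}
is bijective on $H^q$ for $q\le1$. Both sides have $H^0=0$, since $\uHom(A_j,T)=0$.

\begin{prop}\label{pieces}
Let $L$ be either $L_I$ or $L'_I$.
\begin{enumerate}
\item $\RHom(L,X)=0$ if $|I|\ge1$, and $\RHom(L,G^\natural)=0$ if $|I|\ge3$.
\item If $|I|\le1$, the map $\rho:\RHom(L,G^\natural)\to\RHom_{\et}(L_I^{\et},G)$ is good.
\item If $|I|=2$, this map is bijective on $H^q$ for all $q\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The terms of $G_i^\natural$ are semi-abelian schemes. So the assertion follows from Theorem~\ref{vanishing} and~(\ref{exact}).

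(2) For $L'_I$ this is Proposition~\ref{compare}. It remains to treat $L_I$ for $I=\{i\}$. By~(\ref{exact}), we may consider the targets $T^\natural$ and $A$ separately.

The cone $K$ of $L'_I\to L_I$ lies in degrees $\le1$ and is \'etale locally acyclic. Hence $\RHom(K,R\alpha_*T)=0$, and~(\ref{trunc}) gives
\[ \RHom(K,T^\natural)[1]\cong\RHom(K,\tau_{\ge2}R\alpha_*T). \]
This complex lies in degrees $\ge1$, and it is the cone of $\RHom(L_I,T^\natural)\to\RHom(L'_I,T^\natural)$. So this map is good, and so is its composite with the comparison map for $L'_I$.

For the target $A$, Theorem~\ref{vanishing} (2) identifies $\RHom(L_I,A)$ with the first term of
\[ \RHom(X^I_{tr}\otr A_i,A)\to\RHom_{\et}(X^I\otimes A_i,A)\to\RHom_{\et}(X^I\otimes G_i,A). \]
The first arrow is good by Proposition~\ref{compare}. The second is good because $\Hom(X^I\otimes T_i,A)=0$.

(3) Let $I=\{i,j\}$. By~(\ref{exact}) and Theorem~\ref{vanishing} (2) and (3), the map
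\[ \RHom(X^I_{tr}\otr A_i\otr A_j,T^\natural)\longrightarrow\RHom(L_I,G^\natural) \]
is an isomorphism. In view of~(\ref{bertolin}), the assertion for $L_I$ reduces to the same assertion for the source of this map.

By the Barsotti--Weil formula, $\uRHom_{\et}(A_j,T)$ lies in degrees $\ge1$, and its $\cH^1$ is an abelian scheme $B$: the tensor product of the dual of $A_j$ with the cocharacter lattice of $T$. By Proposition~\ref{compare}, $\uRHom(A_j,T^\natural)$ also lies in degrees $\ge1$, and its $\cH^1$ injects into $B$.

This injection is onto. A section of $B$ over $V$ is an extension $N$ of $A_j$ by $T$ over $V$. The sequence $0\to T^\natural\to N^\natural\to A_j\to0$ of~(\ref{exact}) then defines a morphism $A_j\to T^\natural[1]$ in $\cD(\Shtr(V))$ which lifts it.

By adjunction, both complexes to be compared lie in degrees $\geq1$, and the comparison map on $H^1$ is
\[ \Hom(X^I_{tr}\otr A_i,B)\longrightarrow\Hom_{\et}(X^I\otimes A_i,B). \]
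It is bijective by Proposition~\ref{compare}. This settles the case of $L_I$. The map for $L'_I$ is good by Proposition~\ref{compare}. It is onto in degree $1$ because the map for $L_I$ factors through it.
\end{proof}

%------------------------------------------------------
\section{Multilinear morphisms and systems of biextensions}\label{sec:mult}

We keep the notation of the previous section. Let $\cB$ be a biextension of $(G_i,G_j)$ by $G^{\{i,j\}}$. Its pull-back along $u_i$ is a biextension of $(X_i,G_j)$ by $G^{\{i,j\}}$. As $X_i$ is locally free, this is the same as an extension of $G_j$ by $\uHom(X_i,G^{\{i,j\}})=G^{\{j\}}$. We denote this extension by $u_i^*\cB$, and we define $u_j^*\cB$ symmetrically. In the same way, an extension $\cE$ of $G_j$ by $G^{\{j\}}$ yields a torsor $u_j^*\cE$ over $S$ under $G^\emptyset=\uHom(X_1\otimes\cdots\otimes X_n,G)$. We have canonically $u_j^*u_i^*\cB=u_i^*u_j^*\cB$.

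A \textbf{system of biextensions of $(M_1,\dots,M_n)$ by $M$} is given by
\begin{enumerate}
\item for each $i<j$, a biextension $\cB_{ij}$ of $(G_i,G_j)$ by $G^{\{i,j\}}$;
\item for each $j$, a trivialization $\Psi_j$ of the following extension of $G_j$ by $G^{\{j\}}$:
\[ \cE_j=\sum_{i<j}u_i^*\cB_{ij}-\sum_{l>j}u_l^*\cB_{jl}\,; \]
\item a morphism $\lambda:X_1\otimes\cdots\otimes X_n\to X$ such that $\sum_ju_j^*\Psi_j=u\circ\lambda$.
\end{enumerate}
In (3), the torsor $\sum_ju_j^*\cE_j$ is canonically trivial because its terms cancel in pairs. So its trivialization $\sum_ju_j^*\Psi_j$ is a morphism $X_1\otimes\cdots\otimes X_n\to G$. An isomorphism between two systems with the same $\lambda$ is a family of isomorphisms of the $\cB_{ij}$ which respects the $\Psi_j$. We denote by $\Mult(M_1,\dots,M_n;M)$ the group of isomorphism classes, under the Baer sum.

For $n=1$, a system is a pair $\Psi_1:G_1\to G$, $\lambda:X_1\to X$ with $\Psi_1u_1=u\lambda$, that is, a morphism of 1-motives. For $n=2$, it is a biextension of $(G_1,G_2)$ by $G$ with trivializations over $X_1\times G_2$ and over $G_1\times X_2$, together with a morphism $\lambda$ such that the two trivializations differ by $u\circ\lambda$ over $X_1\times X_2$. This is a biextension of $(M_1,M_2)$ by $M$ (\cite{B1}, \cite{BM} \S2, with the compatibility between $\lambda$ and the trivializations made explicit). Hence
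\begin{equation}\label{small}
\Mult(M_1;M)=\Hom(M_1,M),\qquad\Mult(M_1,M_2;M)=\Biext^1(M_1,M_2;M).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{multthm}]
Since $\cO(M)$ is $\Aa^1$-local, we may compute in $\cD(\Shtr(S))$. The morphisms $u_i$ make $I\mapsto L_I$ a commutative cube. Its total complex, with $L_I$ shifted by $[-|I|]$, is $\cO(M_1)\otr\cdots\otr\cO(M_n)$. Put
\[ D_I=\RHom(L_I,X),\qquad C_I=\RHom(L_I,G^\natural). \]
These complexes form a diagram, whose arrows are the maps $u:D_I\to C_I$ and the maps $u_i^*$ from the index $I$ to the index $I\setminus\{i\}$. The complex
\[ R=\RHom\big(\cO(M_1)\otr\cdots\otr\cO(M_n),\cO(M)\big) \]
is its total complex, with graded pieces $D_I[|I|]$ and $C_I[|I|-1]$. The maps $\rho$ form a morphism to the analogous diagram of the complexes $D_I^{\et}=\RHom_{\et}(L_I^{\et},X)$ and $C_I^{\et}=\RHom_{\et}(L_I^{\et},G)$. Using functorial resolutions, we regard all these diagrams as strictly commutative diagrams of complexes.

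Let $R_0\subset R$ be the total complex of the subdiagram formed by $\tau_{\le0}D_\emptyset$ and by the $\tau_{\le1}C_I$ with $|I|\le2$. By Proposition~\ref{pieces} (1), the only graded pieces of $R/R_0$ which may fail to be acyclic are $\tau_{\ge1}D_\emptyset$ and the $(\tau_{\ge2}C_I)[|I|-1]$ with $|I|\le2$. They all lie in degrees $\ge1$. So $R_0\to R$ is good.

Define $R_0^{\et}$ in the same way from the \'etale diagram. The map $R_0\to R_0^{\et}$ is a quasi-isomorphism on the piece $\tau_{\le0}D_\emptyset$, by Proposition~\ref{compare}. It is a quasi-isomorphism on the pieces with $|I|=2$, by Proposition~\ref{pieces} (3). On the piece $(\tau_{\le1}C_I)[|I|-1]$ with $|I|\le1$, its cone is concentrated in degree $2-|I|\ge1$, by Proposition~\ref{pieces} (2). So $R_0\to R_0^{\et}$ is good as well, and
\begin{equation}\label{reduction}
H^q(R)\cong H^q(R_0^{\et})\qquad\text{for } q\le0 .
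\end{equation}
The same argument applies to the cube $L'_I$, whose total complex is $M_1\otr\cdots\otr M_n$. It leads to the same complex $R_0^{\et}$, compatibly with the maps $L'_I\to L_I$. This proves the first isomorphism of the theorem.

It remains to compute $H^q(R_0^{\et})$ for $q\le0$. Take flat resolutions of the $X_i$ and the $G_i$, and an injective resolution of $G$. Then $C_I^{\et}$ is a complex in degrees $\ge0$. Call its differential $d$. For $|I|=2$ we saw after~(\ref{bertolin}) that $H^0(C_I^{\et})=0$. Hence $H^q(R_0^{\et})=0$ for $q<0$.

An element of degree $0$ of $R_0^{\et}$ consists of 1-cocycles $b_{ij}$ of $C^{\et}_{\{i,j\}}$, of 0-cochains $\psi_j$ of $C^{\et}_{\{j\}}$, and of a morphism $\lambda:X^\emptyset\to X$. We may change the overall sign of each of these three kinds of components. After doing so, the cocycle condition reads
\[ d\psi_j=\sum_{i<j}u_i^*b_{ij}-\sum_{l>j}u_l^*b_{jl},\qquad\sum_ju_j^*\psi_j=u\circ\lambda . \]
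A coboundary is given by 0-cochains $a_{ij}$ of $C^{\et}_{\{i,j\}}$. It adds $da_{ij}$ to $b_{ij}$, and it adds $\sum_{i<j}u_i^*a_{ij}-\sum_{l>j}u_l^*a_{jl}$ to $\psi_j$.

Under Grothendieck's equivalence, $b_{ij}$ is a biextension $\cB_{ij}$ of $(G_i,G_j)$ by $G^{\{i,j\}}$. The first equation says that $\psi_j$ is a trivialization of $\cE_j$, and the second is condition (3). The families $(a_{ij})$ are exactly the isomorphisms of systems. Therefore $H^0(R_0^{\et})=\Mult(M_1,\dots,M_n;M)$, and~(\ref{reduction}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Write $\iota$ for the morphisms $M\to\cO(M)$. By Theorem~\ref{multthm} for $n=1$ and by~(\ref{small}), the two maps
\[ \Hom(M_1,M)\longrightarrow\Hom_{\DM(S,\ZZ)}(M_1,\cO(M))\longleftarrow\Hom_{\DM(S,\ZZ)}(\cO(M_1),\cO(M)) \]
given by composition with $\iota$ are bijective. So for each $f:M_1\to M$ there is a unique $\cO(f)$ with $\cO(f)\iota=\iota f$. By uniqueness, $\cO$ is a functor, and $\cO(M)$ is independent of the choice of $P$ up to a unique isomorphism under $M$. The two bijections say that $\cO$ is fully faithful. The formula for biextensions is the case $n=2$ of Theorem~\ref{multthm}.
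\end{proof}

\begin{rem}
Suppose that $T$ is split by a Galois covering of degree $e$. The cone of $M\to\cO(M)$ is a quotient of $R^1\alpha_*T$ placed in degree $2$, so it is killed by $e$. Hence the map
\[ \Hom_{\DM(S,\ZZ)}(M_1\otr\cdots\otr M_n,M)\longrightarrow\Mult(M_1,\dots,M_n;M) \]
has kernel and cokernel killed by $e$. It is bijective if $T$ is quasi-trivial, for example over a separably closed field. Taking $n=2$ over a perfect field and tensoring with $\QQ$, we recover~\cite{BM} Theorem 0.1. We have not used~\cite{BM} Proposition 1.1.
\end{rem}

\begin{rem}\label{real}
The map of the previous remark is not always onto. Over $\RR$, let $T$ be the norm one torus of $\CC/\RR$ and let $E$ be the elliptic curve $y^2=x^3-x$. Let $E'=\uExt^1(E,T)$, a quadratic twist of the dual of $E$, and let $\cB$ be the tautological biextension of $(E',E)$ by $T$. Suppose that $\cB$ came from a morphism $[0\to E']\otr[0\to E]\to[0\to T]$. Its underlying torsor would then be Nisnevich locally trivial, so it would be trivial at every real point of $E'\times E$.

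Restrict it to $\{a\}\times E$, where $a\in E'(\RR)$ is the point of order $2$ given by the divisor $(1,0)-\infty$. A $T$-torsor on $E$ is a line bundle on $E_\CC$ with a trivialization of its norm, and twice our divisor is the divisor of $x-1$. So, away from $(1,0)$ and $\infty$, our torsor has an equation $w\bar w=c(x-1)$ with $c\in\RR^\times$. Since $x-1$ takes both signs on $E(\RR)$, some real fibre has no real point. This is a contradiction.
\end{rem}

\begin{rem}\label{counter}
Theorem 3.1 of~\cite{BM} describes the rational $n$-linear morphisms as the sum, over the pairs $i<j$, of the groups $\Biext^1(M_i,M_j;\uHom(X^{\{i,j\}},M))\otimes\QQ$. This requires each $u_i^*\cB_{ij}$ to be trivial, whereas only the sums $\cE_j$ have to be.

For example, let $E$ be an elliptic curve over $\CC$ with a point $a$ of infinite order. Take
\[ M_1=M_2=[\ZZ\stackrel{a}{\to}E],\qquad M_3=[0\to E],\qquad M=[0\to\Gm]. \]
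Since $X_3=0$, the pair $\{1,2\}$ contributes nothing. The biextensions $\cB_{13}$ and $\cB_{23}$ correspond to homomorphisms $f$ and $g$ from $E$ to its dual. A biextension of $(M_1,M_3)$ by $M$ requires $f(a)=0$, hence $f=0$, and likewise for $(M_2,M_3)$. So the sum in~\cite{BM} is zero. For a system of biextensions the only condition is $f(a)+g(a)=0$, that is, $g=-f$. By Theorem~\ref{multthm},
\[ \Hom_{\DM(\CC,\ZZ)}(M_1\otr M_2\otr M_3,M)\cong\mathrm{End}(E), \]
and this group has positive rank.
\end{rem}

%---------------------------------------
\begin{thebibliography}{SGA7}

\bibitem[BE]{BE} T. Bachmann and E. Elmanto, \emph{Voevodsky's slice conjectures via Hilbert schemes}, Algebr. Geom. 8 (2021).

\bibitem[BK]{BK} L. Barbieri-Viale and B. Kahn, \emph{On the derived category of 1-motives}, Ast\'erisque 381 (2016).

\bibitem[B1]{B1} C. Bertolin, \emph{Multilinear morphisms between 1-motives}, J. Reine Angew. Math. 637 (2009); arXiv:math/0702661.

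\bibitem[B2]{B2} C. Bertolin, \emph{Extensions and biextensions of locally constant group schemes, tori and abelian schemes}, Math. Z. 261 (2009); arXiv:1007.3875.

\bibitem[BM]{BM} C. Bertolin and C. Mazza, \emph{Biextensions of 1-motives in Voevodsky's category of motives}, Int. Math. Res. Not. (2009). Statements are quoted from arXiv:0901.0331.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem[K]{K} J. Koizumi, \emph{Transfers on commutative group schemes}, arXiv:2112.09846.

\bibitem[MV]{MV} S. Molokov and V. Vologodsky, \emph{On the weight zero motivic cohomology}, arXiv:2411.18274.

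\bibitem[O]{O} F. Orgogozo, \emph{Isomotifs de dimension inf\'erieure ou \'egale \`a un}, Manuscripta Math. 115 (2004).

\bibitem[PL]{PL} S. Pepin Lehalleur, \emph{Triangulated categories of relative 1-motives}, Adv. Math. 347 (2019); arXiv:1512.00266.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.

\bibitem[Ru]{Ru} R. Ruimy, \emph{Deligne 1-motives with torsion and \'etale motives}, arXiv:2506.10637.

\bibitem[SGA7]{SGA7} A. Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\end{thebibliography}

\end{document}
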